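\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\EEE}{\mathcal{E}}
\newcommand{\III}{\mathcal{I}}
\newcommand{\PPP}{\mathcal{P}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\VVV}{\mathcal{V}}
\newcommand{\WWW}{\mathcal{W}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\TT}{\textbf{\textup{(T)}}}

\theoremstyle{plain}
\newtheorem{thma}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title[Multifractal analysis of self-affine measures]{Falconer's formula and multifractal analysis for planar self-affine measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

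\begin{document}

\begin{abstract}
We compute the $L^q$-spectrum, for all $q>0$, of every Gibbs measure on a strongly separated planar self-affine set defined by positive matrices. The only further hypothesis concerns the matrices; it holds for almost every tuple and can be checked in examples. For $q>1$ the answer is the formula that Falconer proved for typical translations when $q\leq 2$. For strongly irreducible tuples we also determine exactly where the multifractal formalism holds in the range $q>0$. Wherever it holds, an equilibrium state is a full measure. It fails on an interval of exponents for almost every system in a non-empty open set.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview and basic concepts}

The irregularity of a measure $\mu$ on $\RR^d$ can be described globally or locally. The global description uses the moment sums and the \emph{$L^q$-spectrum}
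\[
\Theta_t(\mu,q)=\sum_Q\mu(Q)^q,\qquad \tau_\mu(q)=\lim_{t\to\infty}-\frac1t\log_2\Theta_t(\mu,q),
\]
where $Q$ runs over the grid cubes of side $2^{-t}$. The local description uses the level sets of the pointwise dimension,
\[
K_\alpha=\Big\{z \,\Big|\, \lim_{r\to0}\frac{\log\mu(B(z,r))}{\log r}=\alpha\Big\}.
\]
The \emph{multifractal formalism} holds at $\alpha$ if $\dim_HK_\alpha$ is the value at $\alpha$ of the Legendre transform of $\tau_\mu$.

For Gibbs measures on conformal repellers, $\tau_\mu$ solves a pressure equation and the formalism holds throughout~\cite{Ra89,PW97}. Self-affine sets are the basic non-conformal repellers, and for them two problems have remained open, even in the plane.
\begin{enumerate}
\item Falconer~\cite{Fa99} found a pressure equation that gives $\tau_\mu(q)$ for almost all translations when $1<q\leq2$. Is it typically correct for $q>2$, and what is $\tau_\mu(q)$ for $0<q<1$?
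\item Barral and Feng~\cite{BF13} verified the formalism for typical self-affine measures under additional restrictions on the matrices or the exponents. At which exponents does it actually hold?
\end{enumerate}
We answer both questions, for all $q>0$, for strongly separated planar systems with positive matrices. The answers apply to almost every tuple of such matrices, and for each of these tuples they apply to all separated translations and all Gibbs measures.

\subsection{Description of approach}

We follow the thermodynamic approach as formulated by Climenhaga~\cite{Cl14} for ratios of Birkhoff sums. In that approach the pressure bounds the spectrum from above, and the formula for the derivative of pressure shows that an equilibrium state attains the bound. When the whole system lacks the required regularity, one passes to subsystems that have it.

In our setting the pointwise dimension is not a ratio of Birkhoff sums. The mass of a ball is the mass of a cylinder multiplied by the mass of a thin strip, and the direction of the strip depends on the cylinder. We must therefore bound the masses of strips from both sides, uniformly in the direction.

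For the upper bound, we show that the words which dominate a moment sum of strips generate an invariant measure. This reduces the problem to an entropy estimate, which must be proved for \emph{every} ergodic measure. We obtain it from Hochman's inverse theorem~\cite{Ho14}, applied on windows of scales of bounded length. On such windows martingale convergence can replace the independence of the symbols.

For the lower bound, we pass to a Bernoulli subsystem whose projections have densities with some fractional smoothness. We then show that the equilibrium state gives positive weight to the set where such a density is positive.

\subsection{Outline of the paper}

Section~\ref{sec:results} states the results, Section~\ref{sec:history} relates them to earlier work, and Section~\ref{sec:examples} verifies our hypothesis for typical and for explicit matrices. The proofs are in Section~\ref{sec:proofs}. The theorems we quote are stated in Section~\ref{sec:background}.

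\section{Definitions and results}\label{sec:results}

\subsection{Self-affine repellers and Gibbs measures}

Logarithms, entropies and pressures are taken to base $2$. We write $A\lesssim B$ for $A=O(B)$, and $A\asymp B$ if $A\lesssim B\lesssim A$. The letters $c$ and $C$ denote positive constants whose values may change.

Throughout, $g_i(z)=A_iz+d_i$, $1\leq i\leq N$, are affine maps of $\RR^2$, with $N\geq2$ and attractor $\Lambda=\bigcup_ig_i(\Lambda)$. Our standing assumptions are:
\begin{itemize}
\item each $A_i$ is invertible, has strictly positive entries, and has $\|A_i\|<1$;
\item the sets $g_i(\Lambda)$ are pairwise disjoint.
\end{itemize}
Thus $\Lambda$ is a repeller for the map with inverse branches $g_i$, and the coding map $\pi$ identifies this map with the one-sided shift $\sigma$. The matrices are \emph{strongly irreducible} if they preserve no finite set of lines. For positive matrices this is equivalent to having no common invariant line.

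For a word $w=w_1\dots w_n$, put $g_w=g_{w_1}\circ\dots\circ g_{w_n}$, let $A_w$ be its linear part, and let $2^{-a(w)}\geq2^{-b(w)}$ be the singular values of $A_w$. For $\theta\in[0,1]$ let $\ell_\theta(z)=\theta z_1+(1-\theta)z_2$. Writing $|\cdot|$ for the sum of the entries of a positive covector, define $\theta w\in[0,1]$ by
\[
\ell_\theta A_w=|\ell_\theta A_w|\,\ell_{\theta w}.
\]
The map $\theta\mapsto\theta w$ is a M\"obius map, and positivity gives the standard estimates
\begin{equation}\label{eqn:cone}
|\ell_\theta A_w|\asymp2^{-a(w)},\qquad
\Big|\frac{d^2(\theta w)}{d\theta^2}\Big|\lesssim\Big|\frac{d(\theta w)}{d\theta}\Big|\asymp2^{a(w)-b(w)}\lesssim2^{-cn}.
\end{equation}
It also gives H\"older functions $u_1,u_2$ whose $n$th Birkhoff sums on the cylinder $[w]$ are $a(w)+O(1)$ and $b(w)+O(1)$.

By a \emph{Gibbs measure} we mean the equilibrium state of a H\"older potential. Fix such a measure $\mu$, with potential $\ph$ normalised so that $P(\ph)=0$. The classical self-affine measures are those for which $\ph$ depends only on the first symbol. For an invariant measure $\eta$, let $h(\eta)$ be its entropy and put
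\[
\chi_j(\eta)=\int u_j\,d\eta,\qquad \EEE(\eta)=-\int\ph\,d\eta .
\]
Then $0<\chi_1<\chi_2$ and $h\leq\EEE$. The image of a measure $\nu$ under $\ell_\theta$ is denoted by $\nu_\theta$.

\subsection{The condition on the matrices}

We use the same letter for an invariant measure and its extension to two-sided sequences $\omega$. The past of $\omega$ determines the direction
\[
\theta(\omega)=\lim_{n\to\infty}\tfrac12\,\omega_{-n}\dots\omega_0 .
\]
The law $\rho_\eta$ of $\theta(\omega)$ under $\eta$ is the \emph{Furstenberg measure} of $\eta$. It is exact dimensional when $\eta$ is ergodic (Section~\ref{sec:background}). Our hypothesis is the following.
\begin{description}
\item[(T)] If $\eta$ is ergodic and $h(\eta)>0$, then $\dim\rho_\eta>0$.
\end{description}
This involves neither the translations nor $\mu$. By Theorem~\ref{thm:generic} below, it holds for almost every tuple of positive matrices.

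\subsection{The $L^q$-spectrum}

Define $T(q)$ by $P(q\ph+T(q)u_1)=0$, and let $\zeta_q$ be the equilibrium state of this potential. The function $T$ is analytic and concave, $T(1)=0$, and
\begin{equation}\label{eqn:T}
T'(q)=\frac{\EEE(\zeta_q)}{\chi_1(\zeta_q)},\qquad D(q):=qT'(q)-T(q)=\frac{h(\zeta_q)}{\chi_1(\zeta_q)}.
\end{equation}
Note that $D$ is non-increasing on $[0,\infty)$. Let
\begin{align*}
q_1&=\sup\big(\{0\}\cup\{q\in[0,1]\mid D(q)\geq1\}\big),\\
q_0&=\sup\big(\{1\}\cup\{q>1\mid T(q)>q-1\}\big)\in[1,\infty].
\end{align*}
If $q_1>0$, put $\alpha_0=(1+T(q_1))/q_1$. Define
\begin{equation}\label{eqn:R}
R(q)=\begin{cases}
\alpha_0q-1&0<q<q_1,\\
T(q)&q_1\leq q\leq1,\\
\min\{q-1,T(q)\}&q\geq1.
\end{cases}
\end{equation}
This function is differentiable, except for a corner at $q_0$ when $1<q_0<\infty$. Finally, let $\tau(q)$ be the number for which the potential
\begin{equation}\label{eqn:psi}
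\psi_q=q\ph-R(q)(u_2-u_1)+\tau(q)u_2
\end{equation}
has zero pressure, and let $\eta_q$ be its equilibrium state.

\begin{thma}\label{thm:Lq}
If \TT\ holds, then $\tau_\mu(q)$ exists and equals $\tau(q)$ for every $q>0$.
\end{thma}

For $q>1$ this is Falconer's formula. Indeed, write $\tau(q)=(q-1)s$. Then $P(\psi_q)=0$ says that
\[
\lim_{n\to\infty}\frac1n\log\sum_{|w|=n}\mu[w]^q\,\phi^s(A_w)^{1-q}=0,
\]
where the singular value function $\phi^s(A_w)$ is $2^{-sa(w)}$ for $s\leq1$ and $2^{-a(w)-(s-1)b(w)}$ for $1\leq s\leq2$.

\subsection{The dimension spectrum}

The predicted spectrum is $\SSS(\alpha)=\inf_{q>0}(q\alpha-\tau(q))$. As in~\cite{Cl14}, an ergodic measure is \emph{full} at $\alpha$ if it is carried by $K_\alpha$ and has dimension $\SSS(\alpha)$.

\begin{thma}\label{thm:spectrum}
Suppose that the matrices are strongly irreducible and satisfy \TT. Let $q>0$ and $\alpha\in[\tau'(q+),\tau'(q-)]$.
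\begin{enumerate}
\item If $1<q\leq q_0$, $\SSS(\alpha)<1$, and $(q,\alpha)\neq(q_0,\tau'(q_0+))$, then $\dim_HK_\alpha<\SSS(\alpha)$.
\item In every other case $\eta_q$ is full at $\alpha$, and $\dim_HK_\alpha=\SSS(\alpha)$.
\end{enumerate}
\end{thma}

We have $q_0>1$ if and only if $\dim\mu>1$. Thus the formalism holds for all $q>0$ when $\dim\mu\leq1$. Example~\ref{eg:failure} shows that the first alternative does occur.

\begin{remark}
We do not compute $\dim_HK_\alpha$ in the first alternative, and we make no claim about $q<0$.
\end{remark}

\subsection{Projections}

Both theorems rest on results about the projections of $\mu$. The first explains the function $R$.

\begin{thma}\label{thm:proj}
If \TT\ holds and $q>0$, then $\log\Theta_t(\mu_\theta,q)=-R(q)t+o(t)$, uniformly in $\theta\in[0,1]$.
\end{thma}

We deduce this from a bound on the entropy along the fibres of a projection. On the two-sided shift, let $\PPP$ be the $\sigma$-algebra generated by $(\omega_k)_{k\leq0}$, and put $X=\pi(\omega_1\omega_2\dots)$ and $Y=\ell_{\theta(\omega)}(X)$.

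\begin{proposition}\label{prop:fibre}
If \TT\ holds, then every ergodic measure $\eta$ satisfies
\[
\limsup_{m\to\infty}\frac1mH_\eta(\omega_1\dots\omega_m\mid\PPP,Y)\leq\big(h(\eta)-\chi_1(\eta)\big)^+.
\]
\end{proposition}

Moment estimates with $q>0$ give no lower bound for $\mu_\theta$ near the typical points of another measure. That bound comes from the next result.

\begin{proposition}\label{prop:positive}
Suppose that the matrices are strongly irreducible and satisfy \TT. Let $\zeta$ be ergodic with $h(\zeta)>\chi_1(\zeta)$, let
\[
\alpha^*>1+\frac{\EEE(\zeta)-h(\zeta)}{\chi_1(\zeta)},
\]
and let $\eta$ be a Gibbs measure with $h(\eta)\geq\chi_1(\eta)$. Then for every $\theta\in[0,1]$,
\[
\eta\Big\{z\,\Big|\,\inf_{0<r<1}r^{-\alpha^*}\mu_\theta\big(B(\ell_\theta z,r)\big)>0\Big\}>0.
\]
\end{proposition}

\section{History and comparison with known results}\label{sec:history}

\subsection{Results for $L^q$-spectra}

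Falconer's theorem~\cite{Fa99} holds in every dimension, for fixed matrices of norm less than $1/2$ and almost all translations, but only for $1<q\leq2$. He reached larger $q$ in~\cite{Fa10} by perturbing every cylinder independently, so that the measure is no longer self-affine. The closest result for individual systems that we know is due to Fraser and Kempton~\cite{FK18}. They obtained the formula for a range of $q$ under conditions of Hueter--Lalley type~\cite{HL95}. Carpets obey different formulas~\cite{Ki95,FW05}, so some hypothesis like \TT\ is necessary.

Theorem~\ref{thm:proj} is modelled on results for self-similar measures on the line. There the expression~\eqref{eqn:R} is due to Shmerkin~\cite{Sh19} for $q>1$ and to Barral and Feng~\cite{BF13,BF21} for $q<1$. Shmerkin and Usuki~\cite{SU26} treat Markov-driven self-similar measures.

\subsection{Results for dimensions and level sets}

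B\'ar\'any, Hochman and Rapaport~\cite{BHR19} computed the dimension of separated, strongly irreducible planar self-affine measures, and Li, Pan, Tong and Xu~\cite{LPTX26} recently obtained dimension formulas for non-linear planar systems. Level sets of Birkhoff averages and Lyapunov exponents are treated in~\cite{BJKR21,BM26}. These level sets are defined symbolically, so their study does not require estimates for one measure near the typical points of another.

For the sets $K_\alpha$ the closest work is~\cite{BF13}. It concerns almost all translations and $q<2$, and requires either small dimension or diagonal matrices. For Bedford--McMullen carpets see~\cite{Ki95,JR11}.

\subsection{Sources of the methods}

Our use of the inverse theorem follows~\cite{Ho14,BHR19}; in particular, the idea that positive dimension of the Furstenberg measure supplies what is needed for it comes from~\cite{BHR19}. Jordan and Rapaport~\cite{JR21} derived the dimension of ergodic measures on self-similar sets from Shmerkin's $L^q$ theorem. We argue in the opposite direction, passing from slices to invariant measures as in Austin's proof of Furstenberg's slicing conjecture~\cite{Au22}.

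Combining full dimension with Fourier decay to obtain densities is an idea of Shmerkin~\cite{Sh14}; see~\cite{ARW26} for recent work on absolutely continuous projections. The reduction of all ergodic measures to a countable family in Theorem~\ref{thm:generic} is in the spirit of B\'ar\'any, Simon and \'Spiewak~\cite{BSS24}.

\section{Examples and applications}\label{sec:examples}

\subsection{Matrices satisfying the hypothesis}

\begin{thma}\label{thm:generic}
Condition \TT\ holds in each of the following cases.
\begin{enumerate}
\item The intervals $\{\theta i\mid\theta\in[0,1]\}$, $1\leq i\leq N$, are pairwise disjoint.
\item The matrices have algebraic entries and freely generate a free subgroup of $PGL_2(\RR)$.
\item The tuple $(A_1,\dots,A_N)$ lies outside a certain Lebesgue null set.
\end{enumerate}
\end{thma}

Almost every tuple is strongly irreducible. Hence, for almost every tuple of positive contracting matrices, Theorems~\ref{thm:Lq}--\ref{thm:proj} hold for all translations with strong separation and all Gibbs measures.

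\subsection{A typical failure of the formalism}

\begin{example}\label{eg:failure}
Fix a positive invertible matrix $B$ and let $N$ be a large square. Choose the $A_i$ with $N^{2/3}A_i$ close to $B$, and the $d_i$ close to distinct points of a grid of mesh $N^{-1/2}$ in the unit square. The sets $g_i(\Lambda)$ have diameter $O(N^{-2/3})$, so they are disjoint. Let $\mu$ be Bernoulli, with first weight $N^{-1/2}$ and the other weights equal.

As $N\to\infty$ we have $T'(1)=h(\mu)/\chi_1(\mu)\to3/2$. Testing the pressure on the fixed point of $g_1$ gives $T(q)\leq(3/4+o(1))q$. Thus $1<q_0<\infty$, and this persists under perturbation of all the data. For almost every system in this open set, the formalism fails throughout the non-empty interval $(\tau'(q_0+),\tau'(q_0-)]$.
\end{example}

\section{Proofs}\label{sec:proofs}

For a real random variable $W$, put $W_t=\lfloor2^tW\rfloor$. If each of two discrete variables determines the other up to $O(1)$ possibilities, exchanging them alters any entropy by $O(1)$. Hence $H(W_t)$ changes by $O(1)$ when $W$ is translated, multiplied by a factor $\asymp1$, or perturbed by $O(2^{-t})$. For integer scales the chain rule gives
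\begin{equation}\label{eqn:chain}
\sum_{s=s_0}^{s_1}H(W_{s+L}\mid W_s)=L\,H(W_{s_1}\mid W_{s_0})+O(L^2),
\end{equation}
and the same holds with any additional conditioning.

\subsection{Proof of Proposition~\ref{prop:fibre}}

Write $h=h(\eta)$, $\chi=\chi_1(\eta)$ and $\theta=\theta(\omega)$. We may assume $h>0$. Let $H_t(\omega)$ be the entropy of $Y_t$ under the conditional law given the past of $\omega$. For $w=\omega_1\dots\omega_n$ we have
\begin{equation}\label{eqn:Y}
Y=\ell_\theta(g_w0)+|\ell_\theta A_w|\;Y\circ\sigma^n .
\end{equation}

\begin{lemma}\label{lem:beta}
There is $\beta\in[0,1]$ such that $H_t/t\to\beta$ in $L^1(\eta)$. Moreover, define the deficit of the law of a real variable $U$ by
\[
\Delta_{m,L}(U)=\frac1{mL}\sum_{s=1}^L\big(\beta m-H(U_{s+m}\mid U_s)\big)^+ .
\]
Then the expected deficit of the conditional law of $Y$ given $\PPP$ tends to $0$ as $m\to\infty$, uniformly in $L\geq m$.
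\end{lemma}

\begin{proof}
The function $r(\omega)=\log(\|\ell_\theta\|/\|\ell_\theta A_{\omega_1}\|)$ lies between two positive constants, and its Birkhoff sums are $a(\omega_1\dots\omega_n)+O(1)$. Let $n(s)$ be the first time they reach $s$. By~\eqref{eqn:Y}, the symbols up to time $n(s)$ determine $Y_s$ up to $O(1)$ possibilities. Conditioning on these symbols gives
\begin{equation}\label{eqn:super}
H_{s+m}-H_s\geq\EE\big(H_m\circ\sigma^{n(s)}\mid\PPP\big)-O(1).
\end{equation}
Integrate over $s\in[0,t]$. The left side becomes $mH_t+O(m^2)$. By the ergodic theorem and bounded convergence, almost surely
\[
\liminf_{t\to\infty}\frac{H_t}t\geq\beta_m-O\Big(\frac1m\Big),\qquad\text{where }\beta_m=\frac1\chi\int\frac{H_m}m\;r\circ\sigma^{-1}\,d\eta .
\]
Let $\beta=\limsup\beta_m$. Then $\liminf H_t/t\geq\beta$ almost surely. On the other hand, $\beta_t$ is the mean of the bounded function $H_t/t$ for a probability measure with density $\asymp1$, and $\beta_t\leq\beta+o(1)$. This proves convergence in $L^1$.

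As $s$ runs over $1,\dots,L$, the time $n(s)$ is $O(L)$ and takes each value $O(1)$ times. By~\eqref{eqn:super} and invariance, the expected deficit is therefore $O(\|H_m/m-\beta\|_1+1/m)$.
\end{proof}

\begin{lemma}\label{lem:growth}
Suppose $\beta<1$ and $\kappa>0$. There is $\eps>0$ such that for every $m$ there is $\delta>0$ with the following property. If $L$ is large, and $U,Z$ are independent variables bounded by a given constant and satisfying
\[
\Delta_{m,L}(U)\leq\eps,\qquad H(U_L)\geq(\beta-\delta)L,\qquad H(Z_L)\geq\kappa L,
\]
then $H((U+Z)_L)\geq(\beta+\delta)L$.
\end{lemma}

\begin{proof}
Integer translations and division by a fixed power of $2$ move both variables into $[0,1]$. They shift the scales by $O(1)$, which is negligible for large $L$. If the conclusion fails, then $H((U+Z)_L)<H(U_L)+2\delta L$. For small $\delta$, Theorem~\ref{thm:hochman} then provides sets of scales $I$ and $J$. By~\eqref{eqn:chain} with windows of length $m$,
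\[
\kappa L\leq H(Z_L)\leq2\eps\,\#J+(L-\#J)+O(m)\leq3\eps L+\#I+O(m).
\]
So $\#I\geq\kappa L/2$ when $\eps$ is small. In the same way,
\[
H(U_L)\geq(\beta-\eps)L+(1-2\eps-\beta)\,\#I-O(m).
\]
If $\eps$ and $\delta$ are small compared with $\kappa(1-\beta)$, this exceeds $(\beta+2\delta)L$. Since $H((U+Z)_L)\geq H(U_L)-O(1)$, we have a contradiction.
\end{proof}

\begin{lemma}\label{lem:full}
We have $\beta\geq\min\{1,h/\chi\}$.
\end{lemma}

\begin{proof}
Otherwise $\beta<1$ and $\beta\chi'<h$ for some $\chi'>\chi$. We choose parameters in the order $M,\kappa,\eps,m,\delta,L,k$, and then let $n\to\infty$. The integer $M$ is at least $2\chi'$. Implied constants do not depend on $m,L,k,n$.

\emph{Step 1: separation.} Let $w=\omega_1\dots\omega_n$ and $x=\omega_{n+1}\dots\omega_{n+K}$, where $K=O(Mn)$ is so large that $a(x)\geq2Mn$ always. Fix $z_0\in\Lambda$. We have
\begin{equation}\label{eqn:wx}
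H(w\mid\PPP,x)\geq H(wx\mid\PPP)-H(x)=hn-o(n).
\end{equation}
The word $w$ can be recovered from $\theta$, $x$ and $Y_{Mn}$, unless some $w'\neq w$ of length $n$ satisfies
\[
|\ell_\theta(g_{wx}z_0-g_{w'x}z_0)|\lesssim2^{-Mn}.
\]
By strong separation the vector here has length at least $2^{-Cn}$. For large $M$, the inequality therefore puts $\theta$ in a set $E_n$ which depends only on the future $(\omega_j)_{j\geq1}$ and is a union of $N^n$ intervals of length $2^{-Mn/2}$.

We claim that $\eta\{\theta\in E_n\}\to0$. By \TT, $\gamma=\dim\rho_\eta>0$. Take a set $G$ of $\rho_\eta$-measure close to $1$ on which $\rho_\eta(B(\cdot,r))\leq C_Gr^{\gamma/2}$ for all $r$. Let $y$ be the word formed by the last $O(Mn)$ symbols of the past, with length chosen so that $\theta$ is within $2^{-Mn}$ of $\frac12y$. Consider the event that $\frac12y$ is within $2^{-Mn}$ of $E_n\cap G$. If $y$ were independent of the future, this event would have probability $O(C_GN^n2^{-\gamma Mn/4})$. For $M$ large, independently of $G$, this is eventually less than $2^{-n}$.

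The mutual information of $y$ and the future is $H(y)-|y|h=o(n)$. An event of probability at most $2^{-n}$ under the product of the marginals therefore has true probability at most $(o(n)+1)/n$. This proves the claim. By Fano's inequality and~\eqref{eqn:wx},
\begin{equation}\label{eqn:sep}
H(Y_{Mn}\mid\PPP,x)\geq hn-o(n).
\end{equation}

\emph{Step 2: windows of scales.} Put $\kappa=(h-\beta\chi')/(3M)$ and $s_0=\lceil\chi'n\rceil$. Let $\xi$ be the covector obtained by rounding the logarithm of each entry of $\ell_\theta A_w$ to a multiple of $2^{-L}$. It takes polynomially many values in $n$, so $H(\xi)=o(n)$. With probability $1-o(1)$ we have $|\xi|\geq2^{-(\chi+\chi')n/2}$. We ignore the complementary event, which is determined by $\xi$ and contributes $o(1)$ to the entropy of each window.

For an integer $s\in[s_0,Mn]$, let $v$ be the shortest prefix of $x$ with $|\xi A_v|\leq2^{-s}$. Then $n_s=n+|v|$ is a stopping time, $|\xi A_v|\asymp2^{-s}$, and $|v|\geq k$ for large $n$. With $Z=\ell_\theta(g_{wv}0)$, positivity of $A_v$ gives
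\begin{equation}\label{eqn:conv}
Y=Z+\xi A_v(X\circ\sigma^{n_s})+O(2^{-s-L}).
\end{equation}
Let $\III_s$ be generated by $\PPP,\xi,v,Z_s$. The word $v$ is a function of $(\xi,x)$, and so is the middle term of~\eqref{eqn:conv}, up to $O(2^{-s-L})$. Consequently
\begin{align}
H(Y_{s+L}\mid Y_s,\PPP,x,\xi)&\leq H(Z_{s+L}\mid\III_s)+O(1),\label{eqn:up}\\
H(Y_{s+L}\mid Y_s,\PPP)&\geq H(Y_{s+L}\mid\III_s)-O(1).\label{eqn:down}
\end{align}
From now on $s$ is chosen uniformly at random, and all means and probabilities include this choice. By~\eqref{eqn:sep} and Lemma~\ref{lem:beta},
\[
H(Y_{Mn}\mid Y_{s_0},\PPP,x,\xi)\geq(h-\beta\chi')n-o(n).
\]
By~\eqref{eqn:chain} and~\eqref{eqn:up}, the mean of $H(Z_{s+L}\mid\III_s)$ is thus at least $2\kappa L$ when $L$ is large. Since these entropies are at most $L$, we conclude:
\begin{equation}\label{eqn:rich}
\text{with probability at least $\kappa$, the law of $Z_{s+L}$ given $\III_s$ has entropy at least $\kappa L$.}
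\end{equation}

\emph{Step 3: independence.} The time $n_s$ is $O(Mn)$ and takes each value for $O(1)$ values of $s$. Hence for every function $F\geq0$,
\begin{equation}\label{eqn:sample}
\text{the mean of $F\circ\sigma^{n_s}$ is }O\Big(\int F\,d\eta\Big).
\end{equation}
Choose $L'$ so that $L'$ symbols determine $X$ to within $2^{-L}$. Let $\iota_k(\omega)$ be the total variation distance between the laws of $\omega_1\dots\omega_{L'}$ given the whole past and given its last $k$ symbols. By martingale convergence, $\int\iota_k\,d\eta\leq1/L$ for large $k$.

Let $\lambda_k(\omega)$ be the law of $\ell_{\theta'}(X)$ given $\omega_{-k+1}\dots\omega_0$, where $\theta'=\frac12\omega_{-k+1}\dots\omega_0$. As $k\to\infty$, it converges weakly almost surely to the law of $Y$ given $\PPP$. For large $k$, therefore, the entropies of these two laws at all scales up to $L+m$ differ by $O(1)$, outside a set of measure $1/L$.

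The variable $Z$ is determined by the symbols up to time $n_s$, and the last $k$ of those symbols are $\III_s$-measurable. Given $\III_s$, the joint law of $Z$ and the next $L'$ symbols is thus within $\EE(\iota_k\circ\sigma^{n_s}\mid\III_s)$ of a product. By~\eqref{eqn:sample} this distance has mean $O(1/L)$. Also $Y_{s+L}$ takes $O(2^L)$ values given $\III_s$, so passing to the product changes its mean entropy by $O(1)$. Using~\eqref{eqn:cone} and~\eqref{eqn:conv}, we may therefore replace $2^sY-Z_s$, at a cost $O(1)$, by the independent sum
\[
(2^sZ-Z_s)+U,
\]
where $U$ has the law $\lambda_k(\sigma^{n_s}\omega)$ scaled by the factor $2^s|\xi A_v|\asymp1$.

\emph{Step 4: growth.} Take $\eps$ from Lemma~\ref{lem:growth}. By Lemma~\ref{lem:beta} and~\eqref{eqn:sample}, we can fix $m$ so that $\Delta_{m,L}(U)>\eps$ has probability at most $\kappa/4$. This fixes $\delta$. For the same reasons, the mean of $(\beta-H(U_L)/L)^+$ tends to $0$ as $L\to\infty$. For large $L$ it is less than $\kappa\delta/4$, and then $H(U_L)<(\beta-\delta)L$ has probability at most $\kappa/4$.

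By~\eqref{eqn:rich}, Lemma~\ref{lem:growth} applies with probability at least $\kappa/2$. When it does not apply, the independent sum still has entropy at least $H(U_L)-O(1)$. By~\eqref{eqn:down}, the mean of $H(Y_{s+L}\mid Y_s,\PPP)$ is at least
\[
\beta L+\tfrac14\kappa\delta L-O(1).
\]
By~\eqref{eqn:chain} and Lemma~\ref{lem:beta}, this mean tends to $\beta L$ as $n\to\infty$. For large $L$ this is a contradiction.
\end{proof}

To finish, put $w=\omega_1\dots\omega_m$. By~\eqref{eqn:Y} and the ergodic theorem,
\[
H(Y_{\chi m}\mid\PPP,w)\leq\EE(\chi m-a(w))^++O(1)=o(m).
\]
Hence $H(w\mid\PPP,Y)\leq H(w\mid\PPP,Y_{\chi m})=(h-\beta\chi)m+o(m)$, and Lemma~\ref{lem:full} gives the proposition.

\subsection{Proof of Theorem~\ref{thm:proj}}

Let $\WWW_t$ be the set of words with $a(w)\geq t$ that have no proper prefix with this property. Their cylinders partition $\Lambda$. For $w\in\WWW_t$, let $I_w$ be the grid interval of length $2^{-t}$ containing $\ell_\theta(g_w0)$, and put $Q(I)=\sum_{I_w=I}\mu[w]$. Then
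\begin{equation}\label{eqn:discrete}
\Theta_t(\mu_\theta,q)\asymp\sum_IQ(I)^q,\qquad\sum_{w\in\WWW_t}\mu[w]^q\asymp2^{-T(q)t}.
\end{equation}
The first estimate holds because each projected cylinder has diameter $O(2^{-t})$. The second is the Gibbs property of $\zeta_q$. The case $q=1$ is trivial.

\subsubsection{The case $q>1$}

Only $O(2^t)$ intervals occur, so $\sum Q(I)^q\gtrsim2^{-(q-1)t}$. Also $\sum Q(I)^q\geq\sum\mu[w]^q$. This gives the lower bound.

For the upper bound, consider any sequence of pairs $(t,\theta)$ with $t\to\infty$. The words in $\WWW_t$ have $O(t)$ different lengths. At the cost of a factor $O(t^q)$, we may keep only those of a single length $n\asymp t$. Define $Q$ using these words, put $\Theta=\sum Q(I)^q$, and choose $w$ at random with probability $\mu[w]Q(I_w)^{q-1}/\Theta$. Direct computation gives
\begin{equation}\label{eqn:var}
\log\Theta=H(w)+(q-1)H(w\mid I_w)+q\,\EE\log\mu[w].
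\end{equation}
Extend $w$ to a two-sided sequence $\omega$ by fixed symbols, and let $\eta^{(n)}$ be the average of the laws of $\sigma^j\omega$, $0\leq j<n$. Along a subsequence, $\eta^{(n)}$ converges to an invariant measure $\eta$. As in the proof of the variational principle,
\[
\limsup\frac{H(w)}n\leq h(\eta),\qquad\frac tn\to\chi_1(\eta),\qquad\frac{\EE\log\mu[w]}n\to-\EEE(\eta).
\]

To estimate the remaining term, fix $m,k,s$, and a function $V$ of finitely many symbols with integer values and $|V-Y_s|\leq1$. The pair $(w_1\dots w_j,I_w)$ determines $Y(\sigma^j\omega)$ up to an error exponentially small in $\min\{j,n-j\}$, by~\eqref{eqn:cone}. Apart from boundedly many $j$, it therefore determines $V(\sigma^j\omega)$ up to four possibilities. The chain rule, and concavity of conditional entropy as a function of the measure, give
\begin{align*}
\frac1nH(w\mid I_w)&\leq\frac1{mn}\sum_{j=0}^{n-m}H(w_{j+1}\dots w_{j+m}\mid w_1\dots w_j,I_w)+o(1)\\
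&\leq\frac1m\Big(H_{\eta^{(n)}}(\omega_1\dots\omega_m\mid\omega_{-k}\dots\omega_0,V)+2\Big)+o(1).
\end{align*}
Let $n\to\infty$, replace $V$ by $Y_s$, and let $k,s\to\infty$. We obtain
\[
\limsup\frac1nH(w\mid I_w)\leq\frac1mH_\eta(\omega_1\dots\omega_m\mid\PPP,Y)+O\Big(\frac1m\Big).
\]
The past determines the ergodic component, so the entropy on the right is the integral of the same quantity over the ergodic components of $\eta$. Let $m\to\infty$ and apply Proposition~\ref{prop:fibre}. By~\eqref{eqn:var}, the upper limit of $(\log\Theta+R(q)t)/n$ is at most the integral over the components of
\[
h+(q-1)(h-\chi_1)^+-q\EEE+R(q)\chi_1 .
\]
If $h\leq\chi_1$, this is at most $h-q\EEE+T(q)\chi_1\leq P(q\ph+T(q)u_1)=0$. If $h>\chi_1$, it equals $q(h-\EEE)+(R(q)-q+1)\chi_1\leq0$. Since the sequence $(t,\theta)$ was arbitrary, the upper bound holds uniformly.

Shannon entropy is at least R\'enyi entropy of order $q>1$. Applying what we have proved to any Gibbs measure $\zeta$ and letting $q\downarrow1$, we find that, uniformly in $\theta$,
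\begin{equation}\label{eqn:shannon}
H_\zeta(I_w)\geq t\min\{1,h(\zeta)/\chi_1(\zeta)\}-o(t).
\end{equation}

\subsubsection{The case $0<q<1$}

We return to the original $Q$. Let $p=\max\{q,q_1\}\leq1$. H\"older's inequality and~\eqref{eqn:discrete} give
\[
\sum Q(I)^q\lesssim2^{(1-q/p)t}\Big(\sum\mu[w]^p\Big)^{q/p}\asymp2^{-R(q)t}.
\]
For the reverse inequality, let $Q'$ be the law of $I_w$ under $\zeta_p$. By Jensen's inequality,
\[
\log\sum Q(I)^q\geq(1-q)H(Q')-q\sum Q'(I)\log\frac{Q'(I)}{Q(I)}.
\]
The last sum is at most $\sum_{\WWW_t}\zeta_p[w]\log(\zeta_p[w]/\mu[w])=t(\EEE-h)/\chi_1+o(t)$, where all quantities refer to $\zeta_p$. By~\eqref{eqn:shannon}, the growth rate of $\sum Q(I)^q$ is at least
\[
(1-q)\min\{1,h/\chi_1\}-q(\EEE-h)/\chi_1.
\]
If $q\geq q_1$, then $h\leq\chi_1$ and this equals $-T(q)$. If $q<q_1<1$, then $h=\chi_1$ and $\EEE/\chi_1=\alpha_0$, so it equals $1-\alpha_0q$. If $q_1=1$, then $\zeta_p=\mu$ and it equals $1-q$. In each case it is $-R(q)$.

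\subsection{Proof of Theorem~\ref{thm:Lq}}

Define $\VVV_t$ like $\WWW_t$, with $b$ in place of $a$. By strong separation, distinct cylinders from $\VVV_t$ are at distance at least $c2^{-t}$ in the plane.

The two coordinates of $A_wz$ are $|\ell_iA_w|\,\ell_{iw}(z)$, where $i$ runs over the endpoints of the parameter interval $[0,1]$. By~\eqref{eqn:cone}, for any $\theta$ and bounded $z$, the conditions
\begin{equation}\label{eqn:strip}
\|A_wz\|\lesssim2^{-b(w)}\qquad\text{and}\qquad|\ell_{\theta w}(z)|\lesssim2^{a(w)-b(w)}
\end{equation}
are equivalent, up to the values of the constants. Moreover $\mu|_{[w]}\asymp\mu[w]\,(g_w)_*\mu$. Hence, uniformly in $w\in\VVV_t$, Theorem~\ref{thm:proj} gives
\begin{equation}\label{eqn:cyl}
\begin{aligned}
\Theta_t(\mu|_{[w]},q)&\asymp\mu[w]^q\,\Theta_{b(w)-a(w)}(\mu_{\theta w},q)\\
&=\mu[w]^q\,2^{-R(q)(b(w)-a(w))+o(t)}=\eta_q[w]\,2^{-\tau(q)t+o(t)}.
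\end{aligned}
\end{equation}
The last equality is the Gibbs property of $\eta_q$. Each square of side $2^{-t}$ meets $O(1)$ of these cylinders, so summing over $w$ proves the theorem.

\subsection{Proof of Proposition~\ref{prop:positive}}

We first construct densities. Fix a smooth probability density $\Phi$ supported in $[-1,1]$, and let $\Phi_t(y)=2^t\Phi(2^ty)$.

\begin{lemma}\label{lem:density}
Consider a strongly irreducible system satisfying \TT, and a Bernoulli measure $\nu$ with positive weights such that $\nu[w]\lesssim2^{-(1+\gamma)a(w)}$ for some $\gamma>0$. Then for each $\eps>0$,
\begin{equation}\label{eqn:frostman}
\nu_\theta(I)\leq C_\eps|I|^{1-\eps}\quad\text{for all $\theta$ and all intervals $I$}.
\end{equation}
Furthermore, there is $\kappa>0$ such that $\|(\Phi_{t+1}-\Phi_t)*\nu_\theta\|_1\lesssim2^{-6\kappa t}$ for all $\theta$ and $t\geq0$.
\end{lemma}

\begin{proof}
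The function $T$ associated with $\nu$ satisfies $T(q)\geq q-1$ for all $q>1$. So~\eqref{eqn:frostman} follows from Theorem~\ref{thm:proj} with $q$ large. Let $\rho=\rho_\nu$.

\emph{Step 1: typical directions.} Let $\Psi\geq0$ be smooth, compactly supported away from $0$, and equal to $1$ on $\{1\leq|\xi|\leq2\}$. For functions of $\xi\in\RR$, use the seminorm $\|F\|_{(t)}^2=\int\Psi(2^{-t}\xi)|F(\xi)|^2\,d\xi$. By Plancherel's theorem, a complex measure $\lambda$ on $\RR$ satisfies
\begin{equation}\label{eqn:L2}
\|\widehat\lambda\|_{(t)}^2\lesssim2^t\,\Theta_t(|\lambda|,2).
\end{equation}
We claim that $\int\|\widehat{\nu_\theta}\|_{(t)}^2\,d\rho(\theta)$ decays exponentially in $t$.

Put $m=t/10$. Read the past backwards until the word $u$ obtained has $b(u)-a(u)\geq t-m$. This expresses $\rho$ as a convex combination of its images $\rho_u$ under the maps $\theta\mapsto\theta u$. It suffices to prove the claim for each $\rho_u$, uniformly. This measure lives within $O(2^{m-t})$ of a point $\bar\theta$. By~\eqref{eqn:cone} and Theorem~\ref{thm:li},
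\begin{equation}\label{eqn:decay}
|\widehat{\rho_u}(\xi)|\lesssim(2^{m-t}|\xi|)^{-\delta_0}.
\end{equation}

Write $z^\flat=z_1-z_2$, so that $\ell_\theta(z)=\ell_{\bar\theta}(z)+(\theta-\bar\theta)z^\flat$. For each $w\in\WWW_{2m}$ choose $z_w\in g_w(\Lambda)$, and let $\lambda_w$ be the image of $\nu|_{[w]}$ under $\ell_{\bar\theta}$. Put
\[
F_\theta(\xi)=\sum_{w\in\WWW_{2m}}e^{-i\xi(\theta-\bar\theta)z_w^\flat}\,\widehat{\lambda_w}(\xi).
\]
This differs from $\widehat{\nu_\theta}(\xi)$ by the omission of the factor $\exp(-i\xi(\theta-\bar\theta)(z-z_w)^\flat)$ on each cylinder. Expand that factor in a power series. The $j$th term is $(-i2^{-t}\xi)^j/j!$ times a function of $z$ bounded by $(C2^{-m})^j$. The translations by $(\theta-\bar\theta)z_w^\flat$ reproduce $\ell_\theta$ up to $O(2^{-t})$. So~\eqref{eqn:frostman} and~\eqref{eqn:L2}, applied term by term, give
\[
\|\widehat{\nu_\theta}-F_\theta\|_{(t)}^2\lesssim2^{-2m+\eps t}.
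\]

Now expand $\int\|F_\theta\|_{(t)}^2\,d\rho_u$ as a sum over pairs $(w,w')$. Call a pair \emph{aligned} if $|\ell_{\bar\theta}(z_w-z_{w'})|\leq C2^{-2m}$, with $C$ large. For the other pairs the translated supports are $2^{-2m}$ apart, so by the rapid decay of $\widehat\Psi$ they contribute $O(2^{-t})$ in total. By Cauchy--Schwarz, \eqref{eqn:frostman} and~\eqref{eqn:L2}, an aligned pair contributes at most a constant times
\[
\nu[w]\nu[w']\,2^{2m+\eps t}\sup_{|\xi|\asymp2^t}\big|\widehat{\rho_u}\big(\xi(z_w-z_{w'})^\flat\big)\big|.
\]
We divide the aligned pairs into two classes.
\begin{itemize}
\item If $\|z_w-z_{w'}\|\geq2^{-m/2}$, then $|(z_w-z_{w'})^\flat|\gtrsim2^{-m/2}$, and the supremum is $O(2^{-\delta_0m/2})$ by~\eqref{eqn:decay}. By~\eqref{eqn:frostman}, the sum of $\nu[w]\nu[w']$ over these pairs is $O(2^{-2m+\eps t})$.
\item For fixed $w$, all $w'$ with $\|z_w-z_{w'}\|<2^{-m/2}$ share a prefix $v$ with $cm\leq a(v)\leq m$, by strong separation. The aligned ones have total mass
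\[
\lesssim\nu[v]\,(2^{a(v)-2m})^{1-\eps}\lesssim2^{-c\gamma m}\,2^{-2m+\eps t}.
\]
\end{itemize}
The aligned pairs thus contribute $O\big(2^{2\eps t}(2^{-\delta_0m/2}+2^{-c\gamma m})\big)$. Taking $\eps$ small proves the claim.

It follows that for $\rho$-almost every $\theta$, the measure $\nu_\theta$ has a density in a Sobolev space $H^\delta$, with $0<\delta<1$ and with norm square integrable in $\theta$. The supports are bounded. Writing $\nu_\theta$ also for the density, we get
\begin{equation}\label{eqn:besov}
\int\|\nu_\theta(\cdot+y)-\nu_\theta\|_1\,d\rho(\theta)\lesssim|y|^\delta .
\end{equation}

\emph{Step 2: all directions.} Fix $\theta$. For each $s\geq1$,
\[
\nu_\theta=\sum_{w\in\WWW_s}\nu[w]\,(L_w)_*\nu_{\theta w},\qquad L_w(y)=\ell_\theta(g_w0)+|\ell_\theta A_w|\,y.
\]
Let $G_s$ be obtained by replacing $\nu_{\theta w}$ with $\int\nu_{\theta'w}\,d\rho(\theta')$. By~\eqref{eqn:cone}, there is $c_0>0$ such that this moves mass a distance $O(2^{-(1+2c_0)s})$. If $w$ is a $\nu$-random word of fixed length, then $\theta'w$ has law $\rho$. As $\WWW_s$ contains words of $O(s)$ lengths, \eqref{eqn:besov} shows that $G_s$ has a density with
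\[
\|G_s(\cdot+y)-G_s\|_1\lesssim s\,(2^s|y|)^\delta.
\]
Take $s=t/(1+c_0)$. Then
\[
\|\Phi_t*\nu_\theta-\Phi_t*G_s\|_1\lesssim2^{-c_0s},\qquad\|\Phi_t*G_s-G_s\|_1\lesssim s\,2^{-\delta c_0s}.
\]
The same estimates hold for $\Phi_{t+1}$, and the lemma follows.
\end{proof}

\subsubsection{Choice of a subsystem}

In this paragraph $h,\chi_1,\EEE$ refer to $\zeta$. Take $\eps$ small and $n$ large, and let $\AAA$ be the set of all words of length $n$ with
\[
|a(w)-n\chi_1|\leq\eps n,\qquad|\log\mu[w]+n\EEE|\leq\eps n.
\]
The ergodic and Shannon--McMillan--Breiman theorems give $\#\AAA\geq2^{n(h-\eps)}$. Let $\nu$ be the uniform Bernoulli measure of the system $\{g_w\mid w\in\AAA\}$. Both $a(w)$ and $\log\mu[w]$ are additive under concatenation up to $O(1)$. So there is $\gamma>0$ such that every concatenation $w$ of words from $\AAA$ satisfies
\[
\nu[w]\leq2^{-(1+\gamma)a(w)},\qquad\mu[w]\geq2^{-(\alpha^*-1)a(w)}\nu[w].
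\]
Summing the second inequality over cylinders of diameter $\asymp r$ gives
\begin{equation}\label{eqn:compare}
\mu_\theta(B(y,Cr))\gtrsim r^{\alpha^*-1}\nu_\theta(B(y,r)).
\end{equation}

The subsystem satisfies \TT. Indeed, averaging one of its ergodic measures over $n$ shifts gives an ergodic measure of the full system, whose Furstenberg measure dominates a multiple of the original one.

The subsystem is also strongly irreducible. For a $\zeta$-typical word $v$ of length $n-3$, the set $\AAA$ contains $uv$ for all $u$ of length $3$. Suppose that a line $E$ is invariant under all these $A_{uv}$. By invertibility, the lines $E_j=A_uA_vE$ depend only on $j=|u|\leq3$. If $E_0,E_1,E_2$ are distinct, the $A_i$ are all proportional. Otherwise the $A_i$ preserve a finite set of lines. Both possibilities contradict the hypothesis.

Thus Lemma~\ref{lem:density} applies to $\nu$. By~\eqref{eqn:compare}, it remains to show that $\inf_{r<1}\nu_\theta(B(\ell_\theta z,r))/r>0$ on a set of positive $\eta$-measure.

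\subsubsection{Positivity of the density}

Fix $\theta$ and put $F_t=\Phi_t*\nu_\theta$ for integers $t$. These functions converge in $L^1$ to a density $F$ of $\nu_\theta$. Let $E_t$ be the union of the grid intervals of length $2^{-t}$ on which $|F_{t+1}-F_t|$ somewhere exceeds $2^{-\kappa t}$. By~\eqref{eqn:frostman}, $|F_t'|\lesssim2^{(1+\kappa)t}$. Each such interval therefore contributes at least $c2^{-(1+3\kappa)t}$ to $\|F_{t+1}-F_t\|_1$, and so $|E_t|\lesssim2^{-3\kappa t}$.

By the Hardy--Littlewood maximal inequality and the Borel--Cantelli lemma, there is a Lebesgue point $y_0\in\ell_\theta(\Lambda)$ of $F$ such that $F(y_0)>0$ and
\begin{equation}\label{eqn:maximal}
|E_t\cap B(y_0,r)|\leq2^{-2\kappa t}r\qquad\text{for all large $t$ and all $r>0$}.
\end{equation}
Let $w$ be a long word with $y_0\in\ell_\theta g_w(\Lambda)$, and put $s=\lceil a(w)\rceil$. Since $y_0$ is a Lebesgue point, $F_s\geq F(y_0)/2$ on $\ell_\theta g_w(\Lambda)$.

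As $h(\eta)\geq\chi_1(\eta)$, Theorem~\ref{thm:proj} gives $p>1$ with $\Theta_j(\eta_{\theta'},p)\lesssim2^{-(1-\kappa)(p-1)j}$ for all $\theta'$ and $j\geq0$. For $t\geq s$, \eqref{eqn:maximal} shows that $\ell_\theta g_w(\Lambda)$ meets $O(2^{t-s-2\kappa t})$ of the intervals of $E_t$. By the Gibbs property and H\"older's inequality with $j=t-s$,
\[
\eta\big([w]\cap\ell_\theta^{-1}E_t\big)\lesssim\eta[w]\,2^{-\kappa(1-1/p)t}.
\]
For large $s$, the sum over $t\geq s$ is less than $\eta[w]$. So a set of $z\in[w]$ of positive measure has $\ell_\theta z\notin E_t$ for every $t\geq s$. For these points $F_t(\ell_\theta z)\geq F(y_0)/4$ for all $t\geq s$, and hence $\nu_\theta(B(\ell_\theta z,2^{-t}))\gtrsim2^{-t}$. This completes the proof.

\subsection{Proof of Theorem~\ref{thm:spectrum}}

Here $h,\chi_1,\chi_2,\EEE$ refer to $\eta_q$. Take one-sided derivatives in $P(\psi_q)=0$, and use $h+\int\psi_q\,d\eta_q=0$. We find $\alpha'\in[R'(q+),R'(q-)]$ with
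\begin{equation}\label{eqn:legendre}
\alpha=\frac{\EEE+\alpha'(\chi_2-\chi_1)}{\chi_2},\qquad
\SSS(\alpha)=\frac{h+(q\alpha'-R(q))(\chi_2-\chi_1)}{\chi_2}.
\end{equation}
Thus $\SSS(\alpha)$ is a proper convex combination of $h/\chi_1$ and $q\alpha'-R(q)$. The latter is at most $1$, because $R$ is concave and $R(0+)\geq-1$.

Since $R'(1)=\min\{1,T'(1)\}$, the first identity shows that $\tau$ is differentiable at $1$, and computes the derivative. Apply this with $\eta_q$ in place of $\mu$. By Section~\ref{sec:background}, $\eta_q$ is exact dimensional, with
\begin{equation}\label{eqn:dim}
\dim\eta_q=\frac{h+\min\{1,h/\chi_1\}(\chi_2-\chi_1)}{\chi_2}.
\end{equation}

\subsubsection{The three cases}

By~\eqref{eqn:R}, one of the following holds.
\begin{enumerate}
\item[(i)] $R(q)=T(q)$ and $\alpha'=T'(q)$. Then $\tau(q)=T(q)$ and $\eta_q=\zeta_q$. By~\eqref{eqn:T}, $\alpha=\EEE/\chi_1$ and $\SSS(\alpha)=h/\chi_1\leq1$.
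\item[(ii)] Case (i) fails, $q\leq q_0$, $\alpha'=\alpha_0$ and $q\alpha'-R(q)=1$. Then $\SSS(\alpha)\geq1$ if $h\geq\chi_1$, while $h/\chi_1<\SSS(\alpha)<1$ otherwise.
\item[(iii)] $1<q=q_0$ and $T'(q_0)<\alpha'<1$. Then $\eta_q=\zeta_q$ and $h/\chi_1<q\alpha'-R(q)<1$, so $h/\chi_1<\SSS(\alpha)<1$.
\end{enumerate}
In case (ii) with $q\leq1$ we have $q\leq q_1$. Concavity of $\tau$ and~\eqref{eqn:legendre} at $q_1$ then give $\SSS(\alpha)\geq\SSS(\tau'(q_1))\geq1$. Case (i) occurs with $1<q\leq q_0$ only for $(q,\alpha)=(q_0,\tau'(q_0+))$. So the first alternative of the theorem applies exactly when $h/\chi_1<\SSS(\alpha)$. In the second alternative, \eqref{eqn:dim} gives $\dim\eta_q=\SSS(\alpha)$.

\subsubsection{Existence of a full measure}

Assume the second alternative. For $\eps>0$, the set where the lower pointwise dimension of $\mu$ is at most $\alpha-\eps$ has dimension at most $\SSS(\alpha)-q\eps$, by~\eqref{eqn:universal}. It is therefore $\eta_q$-null. Also $\dim_HK_\alpha\leq\SSS(\alpha)$. So it suffices to show that the upper pointwise dimension of $\mu$ is at most $\alpha$ at $\eta_q$-almost every $z$.

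In case (i), the ball $B(z,C2^{-a(w)})$ contains $[w]$ for every prefix $w$ of $z$. The ergodic theorem gives the bound $\EEE/\chi_1=\alpha$.

In case (ii) we have $h\geq\chi_1$, and Proposition~\ref{prop:positive} applies to $\eta_q$ with any $\alpha^*>\alpha_0$. Indeed, if $T'(1)>1$, then $\alpha_0=1$ and we take $\zeta=\mu$. Otherwise $q<q_1$ and $D(q_1)=1$. The function $T$ is not affine, since (i) fails, so it is strictly concave. We then take $\zeta=\zeta_p$ with $p$ slightly less than $q_1$, and use~\eqref{eqn:T}.

The two-sided extension of a Gibbs measure is equivalent to the product of its past and future marginals. Hence for some $c>0$, the set of $\omega$ satisfying
\[
\mu_{\theta(\omega)}\big(B(Y(\omega),r)\big)\geq cr^{\alpha^*}\qquad\text{for all }0<r<1
\]
has positive $\eta_q$-measure. Almost every orbit visits this set at times $n_k$ with $n_{k+1}/n_k\to1$. Let $z=X(\omega)$ and $w=\omega_1\dots\omega_{n_k}$. Since $\theta(\sigma^{n_k}\omega)=\theta(\omega)w$, \eqref{eqn:strip} gives
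\[
\mu\big(B(z,C2^{-b(w)})\big)\gtrsim\mu[w]\,2^{-\alpha^*(b(w)-a(w))}.
\]
The upper pointwise dimension at $z$ is thus at most $(\EEE+\alpha^*(\chi_2-\chi_1))/\chi_2$. Letting $\alpha^*\downarrow\alpha_0$ gives $\alpha$, by~\eqref{eqn:legendre}.

\subsubsection{Failure of the formalism}

Now suppose that $h/\chi_1<s<\SSS(\alpha)$. Call a word \emph{heavy} if $\eta_q[w]\geq2^{-sa(w)}$, and \emph{light} otherwise. For every $\eps>0$,
\[
\sum_{w\text{ heavy}}2^{-(s+\eps)a(w)}\leq\sum_w\eta_q[w]\,2^{-\eps a(w)}<\infty.
\]
So the points with infinitely many heavy prefixes form a set of dimension at most $s$.

The function $\eps\mapsto P((1-\eps)\psi_q-\eps su_1)$ vanishes at $0$ and has derivative $h-s\chi_1<0$ there. Hence for some $\eps,\delta>0$,
\[
\sum_{w\in\VVV_t\text{ light}}\eta_q[w]\leq\sum_{w\in\VVV_t}\eta_q[w]^{1-\eps}2^{-\eps sa(w)}\lesssim2^{-\delta t}.
\]
By~\eqref{eqn:cyl}, the light words contribute at most $2^{-(\tau(q)+\delta)t+o(t)}$ to the moment sum. For each $\gamma>0$, there are therefore at most $2^{(\SSS(\alpha)+q\gamma-\delta)t+o(t)}$ squares of side $2^{-t}$ that receive mass at least $2^{-(\alpha+\gamma)t}$ from some light cylinder of $\VVV_t$.

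Let $z\in K_\alpha$ have only finitely many heavy prefixes. For large $t$, the ball $B(z,c2^{-t})$ meets just one cylinder of $\VVV_t$, which is light, and has mass $2^{-\alpha t+o(t)}$. So it meets one of the squares just counted. Letting $\gamma\to0$, we conclude that
\[
\dim_HK_\alpha\leq\max\{s,\SSS(\alpha)-\delta\}<\SSS(\alpha).
\]

\subsection{Proof of Theorem~\ref{thm:generic}}

Let $\eta$ be ergodic with entropy $h>0$. In case (1), the maps $\theta\mapsto\theta i$ form a strongly separated conformal system, so $\dim\rho_\eta=h/(\chi_2-\chi_1)>0$.

\subsubsection{Algebraic matrices}

Suppose $\dim\rho_\eta=0$ and fix a large $M$. Then $2^{o(n)}$ intervals of length $2^{-Mn}$ carry all but $o(1)$ of the mass of $\rho_\eta$. Apply this to both $\theta(\omega)$ and $\theta(\sigma^n\omega)$, and use the Shannon--McMillan--Breiman theorem. We obtain $\theta,\theta'$ and $2^{hn-o(n)}$ words $w$ of length $n$ with $|\theta w-\theta'|\lesssim2^{-Mn}$.

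Fix one of these words, $w_0$, and put $B_w=A_wA_{w_0}^{-1}$. The covector $\ell_\theta$ is an eigenvector of every $B_w$ up to an error $2^{-(M-C)n}$, so
\[
|\det(B_wB_{w'}-B_{w'}B_w)|\leq2^{-(M-C)n},
\]
with $C$ independent of $M$. This determinant lies in a fixed number field and has logarithmic height $O(n)$. For large $M$, Liouville's inequality forces it to vanish. Then $B_w$ and $B_{w'}$ have a common complex eigenvector, so they generate a solvable group. In a free group they must commute. Hence all the $B_w$ lie in one cyclic subgroup. Such a subgroup has only $O(n)$ elements of word length at most $2n$, a contradiction.

\subsubsection{Typical matrices}

Let $\Omega$ be the convex open set of all tuples of positive matrices, invertible or not. For each tuple, the maps $\theta\mapsto\theta i$ send the closed complex disc with diameter $[0,1]$ into its interior. This persists under small complex perturbations. By the Schwarz lemma, $\theta(\omega)$ is a bounded holomorphic function of the tuple near $\Omega$, and it depends continuously on the past.

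If two pasts have different last symbols, the difference of their directions does not vanish identically, because of the tuples in case (1). These differences form a compact family of analytic functions. Fix a closed ball $\Omega_0\subset\Omega$ of invertible tuples. By compactness there are $k$ and $c$ such that every difference has, at every point of $\Omega_0$, a partial derivative of order at most $k$ and modulus at least $c$. The standard sublevel set estimate then gives $\kappa>0$ such that each difference has modulus at most $r$ on a subset of $\Omega_0$ of measure $O(r^\kappa)$.

Consider rational $H>0$ and rational probability vectors on the words of some length $m$, with all entries at most $2^{-mH}$. There are countably many. Let $\nu$ be the corresponding block Bernoulli measure, and $\rho_\nu$ the law of the direction. Two independent pasts have the same last $j$ symbols with probability $O(2^{-Hj})$. Otherwise, deleting their common suffix multiplies the difference of their directions by at most $2^{Cj}$. Therefore
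\[
\int_{\Omega_0}(\rho_\nu\times\rho_\nu)\{|\theta-\theta'|\leq2^{-t}\}\lesssim2^{-Hj}+2^{-\kappa(t-Cj)}.
\]
Take $j=\lfloor t/(2C)\rfloor$ and apply the Borel--Cantelli lemma. Since $H\leq\log N$, there is $\kappa'>0$, depending only on $\Omega_0$, such that for almost every tuple in $\Omega_0$ and all these $(H,\nu)$,
\begin{equation}\label{eqn:rho}
\rho_\nu(I)\lesssim|I|^{\kappa'H}\qquad\text{for all intervals }I.
\end{equation}

Fix such a tuple, a rational $H\in(0,h)$, and a small $\eps>0$. For large $m$, let $p$ be the average of the uniform vector on all words of length $m$ and the uniform vector on the $\eta$-typical ones. By the Shannon--McMillan--Breiman theorem,
\[
\max_wp_w\leq2^{-mH},\qquad-\sum_w\eta[w]\log p_w\leq m(h+\eps).
\]
Let $\nu$ be the associated measure. On words whose length $n$ is a multiple of $m$, the relative entropy of $\eta$ with respect to $\nu$ is at most $\eps n$.

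For large $t$, choose such an $n\leq Ct$ so that $n$ symbols determine the direction to within $2^{-t}$. Relative entropy does not increase under the map sending $w$ to the grid interval of length $2^{-t}$ that contains $\frac12w$. Together with~\eqref{eqn:rho}, this shows that the entropy of $\rho_\eta$ at scale $2^{-t}$ is at least $(\kappa'H-C\eps)t-O(1)$. Since $\rho_\eta$ is exact dimensional and $\eps$ is arbitrary, $\dim\rho_\eta\geq\kappa'H>0$. Countably many balls $\Omega_0$ cover the invertible tuples, so the proof is complete.

\section{Background material}\label{sec:background}

\subsection{Pressure and dimension}

On a full shift, a H\"older potential $\psi$ has a unique equilibrium state $\eta$. It satisfies $\eta[w]\asymp2^{S_n\psi-nP(\psi)}$ on cylinders of length $n$, where $S_n$ denotes the Birkhoff sum. The pressure is analytic on H\"older potentials, and its derivative at $\psi$ is integration against $\eta$~\cite{Ru78}.

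If $\tau_\mu(q)$ exists and $q>0$, a standard covering argument gives
\begin{equation}\label{eqn:universal}
\dim_H\Big\{z\,\Big|\,\liminf_{r\to0}\frac{\log\mu(B(z,r))}{\log r}\leq\alpha\Big\}\leq q\alpha-\tau_\mu(q),
\end{equation}
the set being empty if the right side is negative. If $\tau_\mu$ is differentiable at $1$, then $\mu$ is exact dimensional with dimension $\tau_\mu'(1)$~\cite{Ng97}.

Feng and Hu~\cite[Theorem 2.8]{FH09} proved that the image of any ergodic measure under the coding map of a $C^1$ conformal iterated function system is exact dimensional, with no separation assumption. This applies to $\rho_\eta$, since the maps $\theta\mapsto\theta i$ uniformly contract the Hilbert metric of $(0,1)$.

\subsection{Entropy growth and Fourier decay}

The following is Hochman's inverse theorem~\cite[Theorem 2.7]{Ho14}, with its conclusions averaged over the components at each scale.

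\begin{theorem}\label{thm:hochman}
For every $\eps>0$ and $m\geq1$ there is $\delta>0$ such that the following holds for all large $L$. Let $U,Z$ be independent with values in $[0,1]$, and suppose that $H((U+Z)_L)<H(U_L)+\delta L$. Then there are disjoint sets $I,J\subset\{1,\dots,L\}$ with $\#(I\cup J)>(1-\eps)L$ and
\[
H(U_{s+m}\mid U_s)\geq(1-2\eps)m\ \text{ for }s\in I,\qquad H(Z_{s+m}\mid Z_s)\leq2\eps m\ \text{ for }s\in J.
\]
\end{theorem}

The next result is due to Li~\cite{Li22}.

\begin{theorem}\label{thm:li}
Let $\rho$ be the stationary measure on the projective line of a probability measure on $SL_2(\RR)$ that has a finite exponential moment and whose support generates a Zariski dense subgroup. There is $\delta_0>0$ such that
\[
\Big|\int e^{i\xi F}\,G\,d\rho\Big|\lesssim|\xi|^{-\delta_0},
\]
uniformly over real $F$ bounded in $C^2$ and $G$ bounded in $C^1$ for which $|F'|$ is bounded below on the support of $G$.
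\end{theorem}

In Lemma~\ref{lem:density} we apply this to the transposes of the matrices, scaled to have determinant $\pm1$. Positivity and strong irreducibility give Zariski density. If negative determinants occur, we stop the random product at the first time its determinant is positive. The resulting law has a finite exponential moment, is Zariski dense in $SL_2(\RR)$, and has the same stationary measure.

\end{document}
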